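# A weighted-mass proof of the Du–Lin spreading–vanishing dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Lin proved that a superior competitor invading through a Stefan free boundary either takes over the whole space or dies out inside a ball of explicit radius. We give a short proof, in every dimension, from Green's identity, the heat kernel and the scalar maximum principle. The key observation is that the mass of the invader is at most a constant times the volume it has yet to occupy. The proof needs no uniform regularity estimates, no compactness argument and no result about another free boundary problem. We also reprove Du and Lin's sharp threshold, with explicit bounds, and their theorems on an inferior invader.

## 1. Statements and previous work

### The problem

Du and Lin [1] study radial solutions $(U,V)$ in $\mathbb R^N$, $N\ge1$, of a competition system with reaction terms $U(a_1-b_1U-c_1V)$ and $V(a_2-b_2U-c_2V)$. All constants are positive. Put

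$$u=\frac{b_1}{a_1}U,\qquad v=\frac{c_2}{a_2}V,\qquad p=\frac{a_2c_1}{a_1c_2},\qquad q=\frac{a_1b_2}{a_2b_1},$$

and let $\mu$ be $a_1/b_1$ times their Stefan coefficient. With $r=|x|$, their problem becomes, for $t>0$,

$$
\begin{cases}
u_t-d_1\Delta u=a_1u(1-u-pv), & r<h(t),\\
v_t-d_2\Delta v=a_2v(1-v-qu), & x\in\mathbb R^N,\\
u=0, & r\ge h(t),\\
h'(t)=-\mu\,u_r(t,h(t)).
\end{cases}\tag{1}
$$

The data $(u_0,v_0,h_0)$ are as in [1]. The functions $u_0\in C^2(\overline B_{h_0})$ and $v_0\in C^2(\mathbb R^N)\cap L^\infty$ are radial, $u_0$ is positive in $B_{h_0}$ and zero elsewhere, and $0\le v_0\not\equiv0$. The invader is *superior* if $p<1<q$ and *inferior* if $q<1<p$.

As in [1], a *solution* is a global classical radial solution. Thus $h$ is positive and $C^1$, and $u,v$ are continuous and bounded on each $[0,T]\times\mathbb R^N$. For $t>0$, the function $v$ is $C^{1,2}$, and $u$ is $C^{1,2}$ on $\{r\le h(t)\}$. Existence is a separate result [1, §2], and our arguments apply to any solution.

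Let $\varphi_R$ be the principal Dirichlet eigenfunction of $B_R$, normalized by $\varphi_R(0)=\max\varphi_R=1$. Then $-\Delta\varphi_R=(R^*/R)^2\varphi_R$, where $R^*$ depends only on $N$. Also $\varphi_R(x)=\varphi_1(x/R)\to1$ locally uniformly as $R\to\infty$. Set

$$h_\infty=\lim_{t\to\infty}h(t),\qquad R_0=R^*\sqrt{\frac{d_1}{a_1}},\qquad R_c=R^*\sqrt{\frac{d_1}{a_1(1-p)}}\quad(p<1).$$

The main theorem is the following.

**Theorem A** (dichotomy; [1, Theorem 4.3]). *Let $p<1\le q$. Exactly one of the following holds as $t\to\infty$.*

- **Spreading:** *$h_\infty=\infty$ and $(u,v)\to(1,0)$ locally uniformly.*
- **Vanishing:** *$h_\infty\le R_c$, $\|u(t)\|_\infty\to0$, and $v\to1$ locally uniformly.*

We also prove its two companions.

**Theorem B** (threshold; [1, Theorem 4.4]). *Let $p<1\le q$ and fix the data. There is $\mu^*\in[0,\infty)$ such that spreading occurs exactly when $\mu>\mu^*$. Moreover, $\mu^*=0$ if $h_0\ge R_c$, and $\mu^*>0$ if $h_0<R_0$.*

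**Theorem C** (inferior invader; [1, Theorems 3.1 and 3.3]). *Let $q<1<p$. Then $(u,v)\to(0,1)$ locally uniformly. If $\inf v_0>0$, the convergence is uniform and $h_\infty<\infty$.*

Theorems A and B are stated in [1] for $q>1$. We do not discuss the spreading speed, which was estimated in [1] and determined in [7].

### Previous proofs

The central step is to show that $h_\infty<\infty$ forces $u\to0$. Du and Lin bound $h'$, straighten the boundary, and derive Hölder estimates that are uniform in time. These give $h'\to0$. They then extract an entire solution from time translates and obtain a contradiction from Hopf's lemma. For spreading, they use monotone dynamical systems and limits of elliptic systems. For both spreading and the radius $R_c$, they invoke the single-species free boundary theory of [2, 3].

The simplest alternative I know is due to Wang and his coauthors. Their general vanishing lemma ([4, Proposition 3.1], with a radial version in [6, Proposition 3.1]) replaces the entire solution by a moving barrier. It still requires a uniform $C^1$ bound and $h'\to0$, so the regularity estimates remain. For spreading, Wang and Zhao [5, Theorem 2.4] iterate scalar logistic bounds in a related one-dimensional model, allowing $q=1$. The route through $h'\to0$ and Hopf's lemma is still used in recent work [9].

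The threshold is usually obtained from a free boundary comparison principle, proved by a first-contact argument, together with a separate continuous dependence result. See [1, Remark 2.3 and Lemma 2.6] and, for a recent treatment, [8, §2].

### What is new

The contribution is the proof. Its main new ingredient is the estimate in Lemma 1, which I have not found in the literature.

| Step | Previous proofs | Here |
|---|---|---|
| $h_\infty<\infty$ implies $u\to0$ | Uniform Hölder estimates, then compactness or a moving barrier | A bounded function with $E'\ge a_1E$ is nonpositive |
| Limits when $h_\infty=\infty$ | Monotone dynamics or an iteration | One inequality, $\overline v\le p\overline v$ |
| Large and small $\mu$ | Auxiliary free boundary problems | Two test functions in one identity |
| Sharp threshold | Comparison principle and continuous dependence | One Gronwall estimate |

The underlying tools are classical. Identity (3) below is the weak formulation of the Stefan problem [10], and its unweighted case appears in [1, proof of Theorem 3.3]. Deriving a differential inequality for a weighted mass goes back to Kaplan [11]. Section 3 condenses the iteration of [5] by using explicit barriers and upper and lower limits. Lemma 3 adapts the classical $L^1$-contraction argument for the Stefan problem. A conserved quantity is also used in [12], to prove uniqueness for a fractional free boundary problem.

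### Preliminaries

We use the weak maximum principle in the following form. Let $w$ be bounded and continuous on $[T,T']\times\overline B_R$ or $[T,T']\times\mathbb R^N$, with $w\le0$ on the parabolic boundary. If $w$ is $C^{1,2}$ and satisfies $w_t-d\Delta w\le Cw$ *wherever $w>0$*, then $w\le0$. In particular, the front can be ignored when $u$ is compared from above with a nonnegative supersolution.

Comparison with constants gives

$$0\le u,v\le M:=\max\{1,\|u_0\|_\infty,\|v_0\|_\infty\}.\tag{2}$$

By the strong maximum principle, $u>0$ in $B_{h(t)}$ and $v>0$ in $\mathbb R^N$ for $t>0$. Since $u\ge0$ vanishes on the front, $h'\ge0$, so $h_\infty$ exists.

## 2. A bounded front forces extinction

Put $\ell=d_1/\mu$ and $g=a_1(1-u-pv)$. For every $C^2$ function $\phi(x)$,

$$\frac{d}{dt}\int_{B_{h(t)}}(u+\ell)\,\phi\,dx=\int_{B_{h(t)}}u\,(d_1\Delta\phi+g\phi)\,dx.\tag{3}$$

To see this, differentiate, substitute $u_t=d_1\Delta u+gu$, and apply Green's identity. Since $u=0$ on the front, the boundary terms add up to $\int_{\partial B_{h(t)}}(d_1u_r+\ell h')\phi$. This is zero by the Stefan condition.

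Define the weight

$$\psi(x)=\cosh(kx_1),\qquad\text{where } d_1k^2=a_1(1+p)M.$$

It does not depend on $\mu$.

**Lemma 1.** *If $h_\infty<\infty$, then*

$$\int u(t,x)\,\psi\,dx\le\ell\int_{B_{h_\infty}\setminus B_{h(t)}}\psi\,dx\qquad\text{for all }t\ge0,\tag{4}$$

*and $\|u(t)\|_\infty\to0$.*

*Proof.* Let $E(t)$ be the left side of (4) minus the right side. It differs from $\int_{B_{h(t)}}(u+\ell)\psi$ by a constant. By (2), $d_1\Delta\psi+g\psi=(d_1k^2+g)\psi\ge a_1\psi$. So (3) gives

$$E'\ge a_1\int u\psi\,dx\ge a_1E.$$

If $E$ were ever positive, it would grow exponentially. But $E$ is bounded, because $u\le M$ and $h_\infty<\infty$. This proves (4).

The right side of (4) tends to zero and $\psi\ge1$, so $\int u(t)\,dx\to0$. Since $g\le a_1$, the maximum principle gives $u(t+s)\le e^{a_1s}e^{sd_1\Delta}u(t)$, where $e^{\tau\Delta}$ is convolution with the heat kernel of $\mathbb R^N$. Hence

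$$\|u(t+1)\|_\infty\le e^{a_1}(4\pi d_1)^{-N/2}\int u(t)\,dx\longrightarrow0.\qquad\square$$

## 3. Proof of the dichotomy

**Lemma 2.** *Let $a,d,\kappa>0$. Let $w$ be continuous on $[T,\infty)\times\overline B_R$ and $C^{1,2}$ where it is positive, with $0\le w\le M$. The following limits hold uniformly on $\overline B_R$.*

*(a) If $w>0$ and $w_t-d\Delta w\ge aw(\kappa-w)$, then*

$$\liminf_{t\to\infty}w\ge\theta\varphi_R,\qquad \theta:=\kappa-\frac da\Big(\frac{R^*}{R}\Big)^2.$$

*(b) If $w_t-d\Delta w\le aw(\kappa-w)$ wherever $w>0$, then*

$$\limsup_{t\to\infty}w\le\kappa+\frac{M}{R^2}\Big(|x|^2+\frac{2Nd}{a\kappa}\Big).$$

*Proof.* (a) We may assume $\theta>0$. Let $y'=ay(\theta-y)$ with $y(T)=\min_{\overline B_R}w(T)>0$, so that $y\to\theta$. Then

$$(\partial_t-d\Delta)(y\varphi_R)=ay\varphi_R(\kappa-y)\le ay\varphi_R(\kappa-y\varphi_R).$$

Since $y\varphi_R\le w$ on the parabolic boundary, $y\varphi_R\le w$ throughout.

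(b) We have $w(\kappa-w)\le\kappa(\kappa-w)$. So, where it is positive, $w-\kappa$ is a subsolution for the linear operator $\partial_t-d\Delta+a\kappa$. The positive function

$$Me^{-a\kappa(t-T)}+\frac{M}{R^2}\Big(|x|^2+\frac{2Nd}{a\kappa}\Big)$$

is a supersolution and is at least $M$ on the parabolic boundary. It therefore dominates $w-\kappa$. $\square$

For $w=u$ or $w=v$, define the numbers

$$\underline w=\inf_{L>0}\,\liminf_{t\to\infty}\,\inf_{B_L}w(t),\qquad \overline w=\sup_{L>0}\,\limsup_{t\to\infty}\,\sup_{B_L}w(t).$$

They satisfy $0\le\underline w\le\overline w\le M$. If they are equal, $w$ converges locally uniformly to their common value. Writing $s^+=\max\{s,0\}$, we claim that, for all $p,q>0$,

$$\overline u\le(1-p\underline v)^+,\qquad \overline v\le(1-q\underline u)^+,\qquad \underline v\ge1-q\overline u,\tag{5}$$

$$\underline u\ge1-p\overline v\qquad\text{if }h_\infty=\infty.\tag{6}$$

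For the first inequality, fix $\kappa>(1-p\underline v)^+$. On any ball $\overline B_R$ we have $1-pv\le\kappa$ for large $t$. Lemma 2(b), followed by $R\to\infty$, gives $\overline u\le\kappa$. The second inequality is proved in the same way.

The third is trivial unless $1-q\overline u>0$. In that case fix $0<\kappa<1-q\overline u$. On any $\overline B_R$ we have $v>0$ and $1-qu\ge\kappa$ for large $t$. Lemma 2(a), followed by $R\to\infty$, gives $\underline v\ge\kappa$. The same argument proves (6), because $h_\infty=\infty$ makes $u$ positive on $\overline B_R$ for large $t$.

**Proof of Theorem A.** By (5), $\overline u\le1$ and $\overline v\le1$.

Suppose $h_\infty=\infty$. Using (5), $q\ge1$ and (6),

$$\overline v\le(1-q\underline u)^+\le1-\underline u\le p\,\overline v.$$

Since $p<1$, we get $\overline v=0$ and $\underline u=1$. This is spreading.

Suppose $h_\infty<\infty$. Lemma 1 gives $\|u(t)\|_\infty\to0$, and then (5) gives $\underline v=\overline v=1$. If $h_\infty>R_c$, choose $R\in(R_c,h_\infty)$ and then $\kappa$ with

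$$\frac{d_1}{a_1}\Big(\frac{R^*}{R}\Big)^2<\kappa<1-p.$$

For large $t$ we have $u>0$ and $1-pv\ge\kappa$ on $\overline B_R$. Lemma 2(a) gives $\liminf_{t\to\infty}u(t,0)>0$, a contradiction. So $h_\infty\le R_c$. $\square$

This completes the proof of the main theorem.

## 4. The sharp threshold

One estimate gives both monotonicity and continuity of the front in $\mu$.

**Lemma 3.** *Let $(u_i,v_i,h_i)$, $i=1,2$, solve (1) with the same data and with coefficients $\mu_i$. Put $C=\max\{a_1+a_2qM,\ a_2+a_1pM\}$. Then*

$$h_1(t)^N\le h_2(t)^N\Big[1+e^{Ct}\Big(\frac{\mu_1}{\mu_2}-1\Big)^+\Big].$$

*Proof.* Put $w=u_1-u_2$, $z=v_2-v_1$, $\ell_i=d_1/\mu_i$, $m_i=|B_{h_i(t)}|$ and $P(t)=\int w^+dx$. Subtracting the equations gives

$$
\begin{aligned}
w_t-d_1\Delta w&=a_1(1-u_1-u_2-pv_1)w+a_1pu_2z\le a_1w+a_1pMz^+&&\text{where }w>0,\\
z_t-d_2\Delta z&=a_2(1-v_1-v_2-qu_2)z+a_2qv_1w\le a_2z+a_2qMw^+&&\text{where }z>0.
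\end{aligned}\tag{7}
$$

Here and below, derivatives of $w$ are taken pointwise off the two fronts. Note that $w$ is locally Lipschitz on $(0,\infty)\times\mathbb R^N$.

*The native species.* The nonnegative function

$$\zeta(t)=a_2qM\int_0^te^{a_2(t-s)}e^{(t-s)d_2\Delta}w^+(s)\,ds$$

solves $\zeta_t-d_2\Delta\zeta=a_2\zeta+a_2qMw^+$ with $\zeta(0)=0$. By (7) and the maximum principle, $z^+\le\zeta$. The mass $Y(t)=\int\zeta\,dx$ satisfies

$$Y'=a_2Y+a_2qMP.\tag{8}$$

*The invader.* Fix $t>0$. Let $\chi=1$ if $h_1(t)>h_2(t)$, and $\chi=0$ otherwise. We claim that

$$d_1\int_{\{w>0\}}\Delta w\,dx\le(\ell_2m_2'-\ell_1m_1')\chi.\tag{9}$$

The radial open set $\{w>0\}\subset B_{h_1}$ is a countable disjoint union of open shells, one of which may be a ball, with $w=0$ on their boundaries. On these boundaries the outward derivative of $w$, taken from inside, is nonpositive. By the divergence theorem, every shell inside $B_{h_1}\cap B_{h_2}$ therefore contributes at most zero. If $\chi=0$, there are no other shells.

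If $\chi=1$, then $w=u_1>0$ for $h_2\le r<h_1$. So there is exactly one other shell $A$, and it contains this region. Apply the divergence theorem to $u_1$ on $A$ and to $u_2$ on $A\cap B_{h_2}$, and subtract. The common inner boundary, if there is one, contributes at most zero. The outer boundaries contribute $\ell_2m_2'-\ell_1m_1'$, because the Stefan condition says $d_1\int_{\partial B_{h_i}}\partial_ru_i=-\ell_im_i'$. This proves (9).

*Conclusion.* The function $G=P+Y+\ell_1(m_1-m_2)^+$ is continuous, locally Lipschitz for $t>0$, and zero at $t=0$. For almost every $t$,

$$P'=\int_{\{w>0\}}w_t\,dx,\qquad \big((m_1-m_2)^+\big)'=(m_1'-m_2')\chi.$$

Combining (7), (8), (9) and $m_2'\ge0$, we obtain

$$G'\le CG+(\ell_2-\ell_1)^+m_2'.$$

Gronwall's inequality gives $\ell_1(m_1-m_2)\le G\le e^{Ct}(\ell_2-\ell_1)^+m_2$. Divide by $\ell_1$ and use $\ell_2/\ell_1=\mu_1/\mu_2$. $\square$

**Proof of Theorem B.** Write $h_\mu$ for the front with coefficient $\mu$. By Theorem A, vanishing occurs exactly for $\mu$ in

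$$S=\{\mu>0:\ h_\mu(t)\le R_c\text{ for all }t\ge0\}.$$

If $\mu\in S$, then (4) at $t=0$ gives

$$\mu\le\mu_+:=\frac{d_1\int_{B_{R_c}\setminus B_{h_0}}\psi\,dx}{\int_{B_{h_0}}u_0\psi\,dx}.$$

Lemma 3, applied in both orders, shows that $h_\mu(t)$ is nondecreasing and continuous in $\mu$ for each $t$. Hence $S=(0,\mu^*]$ for some $\mu^*\in[0,\mu_+]$, where $\mu^*=0$ means that $S$ is empty. If $h_0\ge R_c$, then $\mu_+=0$, so $\mu^*=0$.

Now let $h_0<R_0$ and take $\phi=\varphi_{R_0}$ in (3). Then $d_1\Delta\phi+g\phi=(g-a_1)\phi\le0$ in $B_{R_0}$. So $\int_{B_{h(t)}}(u+\ell)\phi$ is nonincreasing as long as $h(t)<R_0$. If the front ever reaches $R_0$, then $u$ is positive in $B_{R_0}$ at that time, and it follows that

$$\ell\int_{B_{R_0}\setminus B_{h_0}}\phi\,dx<\int_{B_{h_0}}u_0\phi\,dx.$$

Whenever this inequality fails, the front stays bounded and $\mu\in S$. Thus

$$\mu^*\ge\mu_-:=\frac{d_1\int_{B_{R_0}\setminus B_{h_0}}\varphi_{R_0}\,dx}{\int_{B_{h_0}}u_0\varphi_{R_0}\,dx}>0.\qquad\square$$

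## 5. The inferior invader

**Proof of Theorem C.** By (5) and $p>1$,

$$\overline u\le(1-p\underline v)^+\le1-\underline v\le q\,\overline u.$$

Since $q<1$, we get $\overline u=0$ and $\underline v=\overline v=1$.

Now let $\inf v_0>0$. The maximum principle gives $\inf_xv(t,x)\ge e^{-a_2(1+q)Mt}\inf v_0>0$. Redefine $\underline u,\overline u,\underline v,\overline v$ with $\mathbb R^N$ in place of $B_L$. Then (5) remains true: in its proof, replace Lemma 2 by comparison on $\mathbb R^N$ with a positive solution of $y'=a_iy(\kappa-y)$, which tends to $\kappa$. The same chain of inequalities now gives uniform convergence to $(0,1)$.

In particular $g\to a_1(1-p)<0$ uniformly. By (3) with $\phi=1$, the quantity $\int u\,dx+\ell|B_{h(t)}|$ is eventually nonincreasing. Hence $h_\infty<\infty$. $\square$
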